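# A short proof of robust matrix completion in a general basis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, Lin and Zhang showed that nuclear norm plus $\ell_{2,1}$ minimization recovers the column space of a matrix of nearly linear rank, and locates its corrupted columns, from a random fraction of its coefficients in a general basis. We give a short proof that constructs no dual certificate. It rests on one $\ell_1$ sampling inequality, which follows from Hoeffding's inequality and the Sauer–Shelah–Pajor lemma. The original argument tacitly uses two independence conventions. We state them and show that either one alone suffices.

## 1. Previous results and what is new

Xu, Caramanis and Sanghavi [2] analysed the program for fully observed data. They allow a fraction $O(1/(\mu r))$ of corrupted columns, where $r$ is the rank and $\mu$ the incoherence. Chen, Xu, Caramanis and Sanghavi [3] allow missing entries in the standard basis. At sampling rate $p$ they tolerate a corrupted fraction of order $p/((\mu r)^{3/2}\log^3 n)$. Zhang, Lin and Zhang [1, Theorem 1] treat general bases. Under an ambiguity condition from [4], they allow both the rank and the number of corrupted columns to be of order $n/(\mu\log^3 n)$.

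I know of no proof of that theorem other than the original. It builds two dual certificates, one by the golfing scheme of Gross [5] and one by a Neumann series, and checks them with four concentration lemmas. Even without corruptions, the standard short proof of matrix completion uses golfing [5, 6]. The recent proofs of the optimal sample size [7, 8] also construct certificates.

The proof in Sections 3 and 4 replaces all of this by two steps.

1. A sampling inequality, valid for all error matrices at once, shows directly that the clean columns are recovered.
2. A column-by-column calculation with the optimality condition shows that the column space is recovered.

The constants in the bounds on rank, corruption rate and sampling rate may be arbitrary numbers in $(0,1)$. No lemma of [1] is used. Section 5 is a supplement that goes beyond [1]: it allows the subspaces in the hypotheses to depend on the sample.

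The comparison matrices $\widetilde L,\widehat L$ below come from [1]. Using shattering to obtain $\ell_1$ lower bounds goes back to Elton [9] and Pajor [10]. Repeated halving, and the $\ell_\infty$ bound on a projected sign vector, come from work on $\ell_1$ subspace embeddings by Talagrand [11] and Cohen and Peng [12].

## 2. The theorem

### Notation and model

Matrices are $m\times n$, real or complex. Put $N=\max(m,n)$ and $\langle X,Y\rangle=\operatorname{Re}\operatorname{tr}X^*Y$. We write $X_j$ for the $j$th column, $\|\cdot\|$ for the operator or Euclidean norm, $\|\cdot\|_*$ for the nuclear norm, and $\|X\|_{2,1}=\sum_j\|X_j\|$. The matrix $\operatorname{sgn}X$ is obtained by replacing the nonzero singular values of $X$ by $1$. The row space of $X$ is the range of $X^*$. We write $P_W$ for the orthogonal projection onto a subspace, or a set of coordinates, $W$.

A general basis in the sense of [1] has the form $\omega_{ij}=g_{ij}e_j^*$, where $(g_{ij})_{i\le m}$ is an orthonormal basis for each $j$. **The norms $\|X\|_1$ and $\|X\|_\infty$ refer to the coefficients of $X$ in this basis.**

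The columns are divided into a corrupted set $I$ and a clean set $J$. The data matrix is $M=L_0+S_0$, with $L_0$ supported on $J$ and $S_0$ on $I$. The matrix $L_0$ has rank $r$, column space $U_0$ and row space $V_0$.

The sample $\Omega$ contains each index $(i,j)$ independently with probability $p$, independently of $(M,I)$. Let $\mathcal R$ be the orthogonal projection onto the span of the sampled $\omega_{ij}$. It acts on column $j$ as an orthogonal projection $R_j$. The program is
$$\min\ \|L\|_*+\lambda\|S\|_{2,1}\quad\text{subject to}\quad \mathcal R(L+S)=\mathcal RM,\qquad \lambda=1/\sqrt{\log n}.$$
Its solutions are the pairs in which $S=\mathcal R(M-L)$ and $L$ minimizes
$$F(L)=\|L\|_*+\lambda\|\mathcal R(M-L)\|_{2,1}.$$

### Hypotheses and conclusion

Given a minimizer $L$, put
$$\widetilde L=L_0+LP_I,\qquad \widehat L=P_{U_0}\widetilde L,\qquad \widehat S=\mathcal R(M-\widehat L).$$
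Let $\widetilde U,\widetilde V$ be the column and row spaces of $\widetilde L$, and let $k$ be its rank. Let $\widehat V\subseteq\widetilde V$ be the row space of $\widehat L$. Let $B$ be $\widehat S$ with its nonzero columns normalized. The incoherence and ambiguity hypotheses of [1] are
$$\|P_{\widetilde U}g_{ij}\|^2\le\frac{\mu k}{m},\qquad \|P_{\widetilde V}e_j\|^2\le\frac{\mu k}{n},\qquad \|\operatorname{sgn}\widetilde L\|_\infty^2\le\frac{\mu k}{mn},\qquad \|B\|\le\mu'. \tag{H}$$
Since $k\ge r$, this also covers the reading with $r$ in place of $k$.

Call $L$ **exact** if $L=\widehat L$. This is the conclusion of Lemmas 1 and 3 of [1]. It says that $L$ has column space $U_0$ and equals $L_0$ on $J$. It follows that $S_j=0$ on $J$, and that $S_j\ne0$ whenever $R_jM_j\notin R_jU_0$.

Thus $S$ has column support exactly $I$ when the outliers are identifiable, as [1] assumes. Identifiability must refer to the observed coefficients: if $R_jM_j\in R_jU_0$, the observations of column $j$ are those of a clean column (see also [3]).

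### The two conventions

The matrices $\widetilde L$ and $\widehat L$ are built from the minimizer, so they are random. The proof in [1] treats their singular subspaces as given. It applies fixed-subspace concentration inequalities to them, over $\Omega$ in its Lemmas 11–13, and over $I$ in its Lemma 14 and Corollary 3. In other words, it reads its Bernoulli hypotheses with both of the following conventions.

- **(C1)** Given $(M,I)$, the sample $\Omega$ is independent of $(\widetilde U,\widetilde V)$.
- **(C2)** The set $I$ is independent of $\widehat V$.

**Theorem 1** ([1, Theorem 1]). *Fix any $\rho_r,\rho_a,\rho_p\in(0,1)$ and $\mu'>0$. There is a constant $c$ with the following property. Let $I$ contain each column independently with probability $a$, let $\mu\ge1$, and suppose that*
$$r\le\rho_r\frac{\min(m,n)}{\mu\log^3N},\qquad a\le\rho_a\frac{\min(m,n)}{\mu n\log^3N},\qquad p\ge\rho_p.$$
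*Let $L$ be any minimizer. Under either (C1) or (C2), the probability that $L$ satisfies (H) but is not exact is at most $cn^{-10}$.*

Sections 3 and 4 prove this under (C1), which already gives the theorem in the sense of [1]. Section 5 treats (C2). I do not prove the statement with both conventions dropped, and the argument of [1] does not address it. Theorem 6 below needs neither convention, but assumes one more inequality.

## 3. The sampling inequality

### Standard facts

**(F1)** If $\|E\|\le1$ and $P,P'$ are orthogonal projections with $PE=0$ and $EP'=0$, then
$$\|X\|_*\ge\langle E,X\rangle+\|PXP'\|_*.$$
To see this, pair $X$ with $E+\operatorname{sgn}(PXP')$, which has norm at most $1$.

**(F2)** (Hoeffding.) For independent uniform signs $\sigma_i$, real $z_i$ and $t>0$, we have $\mathbb P(\sum\sigma_iz_i>t)\le\exp(-t^2/(2\sum z_i^2))$.

**(F3)** (Matrix Chernoff bound [13, Remark 5.3].) Let $(g_i)$ be an orthonormal basis and $W$ a subspace with $\|P_Wg_i\|^2\le\varepsilon$ for all $i$. Keep each $g_i$ independently with probability $q$, and let $R$ project onto the span of those kept. Then $\|Rx\|^2\ge\frac78q\|x\|^2$ for all $x\in W$, except with probability at most $(\dim W)e^{-q/(128\varepsilon)}$.

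### Parameters

We work under the conditions
$$n\ge3,\qquad \frac1N\le\varepsilon\le\frac{10^{-7}p^2}{\log N},\qquad \lambda\mu'\le\frac{\sqrt p}{10}, \tag{1}$$
and put $\tau=\sqrt{\varepsilon/N}$. Call a minimizer **admissible** if, for all $i,j$,
$$\|P_{\widetilde U}g_{ij}\|^2\le\varepsilon,\qquad \|P_{\widetilde V}e_j\|^2\le\varepsilon,\qquad \|\operatorname{sgn}\widetilde L\|_\infty\le\tau,\qquad\|B\|\le\mu'.$$
Hypothesis (H) implies admissibility whenever $\varepsilon\ge\mu k/\min(m,n)$.

### Shattering

A family $\mathcal G\subseteq\{\pm1\}^\Lambda$ *shatters* $A\subseteq\Lambda$ if every sign pattern on $A$ extends to a member of $\mathcal G$.

**Lemma 2** (Pajor [10]). *The family $\mathcal G$ shatters at least $|\mathcal G|$ sets.*

*Proof.* Induct on $|\Lambda|$, the empty case being clear. Split $\mathcal G$ into two families according to the last coordinate, and delete that coordinate. If either family shatters $A$, so does $\mathcal G$. If both do, then $\mathcal G$ also shatters $A$ together with the last coordinate. So the count for $\mathcal G$ is at least the sum of the two counts. ∎

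**Lemma 3** (sampling inequality). *Assume (1). Fix $J$ and subspaces $U,V$ with $\|P_Ug_{ij}\|^2+\|P_Ve_j\|^2\le3\varepsilon$ for all $i,j$. Write $H^\perp=P_{U^\perp}HP_{V^\perp}$. With probability at least $1-N^{-11}$, every matrix $H$ supported on the columns $J$ satisfies*
$$25\,\tau\|H\|_1\le\|H^\perp\|_*+\lambda\|\mathcal RH\|_{2,1}. \tag{2}$$

*Proof.* We may work over $\mathbb C$.

*Most signs are good.* Fix a set $\Lambda$ of indices. For $\sigma\in\{\pm1\}^\Lambda$ put $\Xi=\sum_\Lambda\sigma_{ij}\omega_{ij}$. Call $\sigma$ *good* if
$$\|\Xi-\Xi^\perp\|_\infty\le p/8\qquad\text{and}\qquad\|\Xi\|\le14\sqrt N.$$
For uniform $\sigma$ and fixed $Z$, (F2) gives $\mathbb P(\langle\Xi,Z\rangle>t)\le\exp(-t^2/(2\|Z\|_F^2))$. We use this twice.

- Take $Z=\zeta(\omega_{ij}-\omega_{ij}^\perp)$, with $\zeta$ a fourth root of unity, and $t=p/(8\sqrt2)$. Here $\|Z\|_F^2\le3\varepsilon$. So the first condition fails with probability at most $4N^2e^{-p^2/(768\varepsilon)}$.
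- Take $Z=xy^*$, with $x,y$ in $\frac14$-nets of the unit spheres, and $t=7\sqrt N$. Each net needs at most $9^{2N}$ points, and $\|\Xi\|\le2\max_{x,y}\langle\Xi,xy^*\rangle$. So the second condition fails with probability at most $9^{4N}e^{-49N/2}$.

By (1), all but a fraction $N^{-12}$ of the sign vectors are good. For good $\sigma$ and every $H$,
$$\langle\Xi,H\rangle=\langle\Xi-\Xi^\perp,H\rangle+\langle\Xi,H^\perp\rangle\le\Psi(H):=\tfrac p8\|H\|_1+14\sqrt N\,\|H^\perp\|_*.$$

*One halving.* Let $\Lambda'$ be a uniformly random subset of $\Lambda$. By Lemma 2, the good sign vectors shatter $\Lambda\setminus\Lambda'$ with probability at least $1-N^{-12}$. Suppose they do.

Given $H$ with coefficients $h_{ij}$, choose a good $\sigma$ that matches the signs of $\operatorname{Re}h_{ij}$ on $\Lambda\setminus\Lambda'$. Then
$$\sum_\Lambda|\operatorname{Re}h_{ij}|-2\sum_{\Lambda'}|\operatorname{Re}h_{ij}|\le\langle\Xi,H\rangle\le\Psi(H).$$
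Apply this to $\zeta H$ and average over $|\zeta|=1$. The mean of $|\operatorname{Re}\zeta h|$ is $\frac2\pi|h|$, so
$$\sum_\Lambda|h_{ij}|\le2\sum_{\Lambda'}|h_{ij}|+2\Psi(H)\qquad\text{for all }H. \tag{3}$$

*Iteration.* Start from $\Lambda=[m]\times J$ and halve $\ell$ times, where $p/2<2^{-\ell}\le p$. By (1), $\ell\le N$. The final set is a Bernoulli sample of rate $2^{-\ell}$, so it can be coupled to lie inside $\Omega$. With probability at least $1-N^{-11}$, (3) holds at every step, and then
$$\|H\|_1\le\tfrac2p\bigl(\|\mathcal RH\|_1+2\Psi(H)\bigr).$$
This rearranges to
$$p\|H\|_1\le4\|\mathcal RH\|_1+112\sqrt N\,\|H^\perp\|_*.$$
Finally, $\|\mathcal RH\|_1\le\sqrt N\|\mathcal RH\|_{2,1}$, and $25\cdot112\sqrt\varepsilon/p\le\lambda\le1$ by (1). This gives (2). ∎

## 4. Proof of the theorem

**Proposition 4.** *Assume (1). Fix $M$, $I$ and subspaces $U,V$. With probability at least $1-2N^{-11}$, every admissible minimizer with $\widetilde U=U$ and $\widetilde V=V$ is exact.*

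*Proof.* We may assume that $U$ and $V$ satisfy the bounds in the definition of admissibility, since otherwise there is no such minimizer. By Lemma 3 and (F3), with the stated probability we have both (2) and
$$\|R_jx\|\ge\tfrac12\sqrt p\,\|x\|\qquad(x\in U,\ j\in I). \tag{4}$$
Let $L$ be a minimizer as in the statement, and put $E=\operatorname{sgn}\widetilde L$.

**Step 1: the clean columns.** The matrix $H=L-\widetilde L$ is supported on $J$. By (F1), the bound $\|E\|_\infty\le\tau$, and (2),
$$0\ge F(L)-F(\widetilde L)\ge\langle E,H\rangle+\|H^\perp\|_*+\lambda\|\mathcal RH\|_{2,1}\ge24\,\tau\|H\|_1.$$
Hence $L=\widetilde L$.

**Step 2: the column space.** Put $D=L-\widehat L=P_{U_0^\perp}L$. This matrix is supported on $I$, and its row space lies in $V$. Its columns lie in $U$, because $U_0\subseteq U$. With $S=\mathcal R(M-L)$ we have $\widehat S=S+\mathcal RD$.

Since $0\in\partial F(L)$, there is a subgradient $Y$ of the nuclear norm at $L$ such that
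$$R_jY_j=Y_j,\qquad\|Y_j\|\le\lambda,\qquad\|S_j\|\,Y_j=\lambda S_j.$$
Like every such subgradient, it satisfies $P_UY=YP_V=E$. As $E$ is an isometry on $V$ and $LE^*=(LL^*)^{1/2}$, we get
$$\|YD^*\|_*=\|D\|_*,\qquad\langle Y,D\rangle=\operatorname{tr}\bigl(P_{U_0^\perp}(LL^*)^{1/2}\bigr)\ge0. \tag{5}$$

Put $\Delta=\lambda B-Y$. We claim that
$$\|\Delta_j\|\,\|D_j\|\le\frac8{\sqrt p}\,\langle\Delta_j,D_j\rangle\qquad\text{for all }j. \tag{6}$$
Assume $D_j\ne0$. Write $z=R_jD_j$, $s=\|S_j\|$ and $\hat s=\|S_j+z\|$. By (4) and (1), $z\ne0$ and
$$|\langle Y_j,z\rangle|=|\langle E_j,D_j\rangle|\le\sqrt\varepsilon\,\|D_j\|\le\tfrac\lambda2\|z\|.$$
Now $\hat s\Delta_j=\lambda z+(s-\hat s)Y_j$ and $|s-\hat s|\le\|z\|$. Therefore
$$\hat s\,\|\Delta_j\|\le2\lambda\|z\|,\qquad\hat s\,\langle\Delta_j,z\rangle\ge\tfrac\lambda2\|z\|^2>0.$$
So $\|\Delta_j\|\|z\|\le4\langle\Delta_j,z\rangle=4\langle\Delta_j,D_j\rangle$, and (4) gives (6).

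Since $YD^*=\lambda BD^*-\sum_j\Delta_jD_j^*$, (5) and (6) yield
$$\|D\|_*\le\lambda\mu'\|D\|_*+\frac8{\sqrt p}\langle\lambda B-Y,D\rangle\le\frac{9\lambda\mu'}{\sqrt p}\|D\|_*\le\frac9{10}\|D\|_*.$$
Thus $D=0$, and $L$ is exact. ∎

**Proof of Theorem 1 under (C1).** Take $\varepsilon=22/\log^2N$. Then (1) holds once $n$ exceeds a constant depending on $\rho_p$ and $\mu'$. Smaller $n$ are absorbed into $c$.

If $r=0$, then $\widehat L=0$ and $F(L)\ge F(0)+(1-\lambda\mu')\|L\|_*$, so $L=0$ is exact. Otherwise $\mu\le\min(m,n)/\log^3N$.

The scalar Chernoff bound gives $\mathbb P(|I|\ge t)\le2^{-t}$ for $t\ge6an$. So $|I|\le6an+15\log n$ except with probability $n^{-10}$. As $k\le r+|I|$, we then have
$$\frac{\mu k}{\min(m,n)}\le\frac{7+15\log n}{\log^3N}\le\varepsilon,$$
so (H) implies admissibility. Now condition on $(M,I,\widetilde U,\widetilde V)$. By (C1) the law of $\Omega$ is unchanged, and Proposition 4 applies. ∎

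**Remark 5.** Event (2) involves only the sample in the clean columns, and event (4) does not involve $V$. So in Proposition 4, $V$ may depend on the sample in the corrupted columns. The randomness of $I$ was used only to bound $|I|$.

## 5. Supplement: subspaces that depend on the sample

The next result uses neither convention.

**Theorem 6.** *Assume (1), and fix $M$ and $I$. With probability at least $1-N^{-11}$, every admissible minimizer satisfying*
$$\|P_IP_{\widehat V}\|\le\tfrac12 \tag{7}$$
*is exact.*

*Proof.* Fix the sample in the corrupted columns. On matrices that agree with $L_0$ on $J$, the function $F$ is now nonrandom.

*A nonrandom reference matrix.* Call a sample in the clean columns *bad* if it has an admissible minimizer that satisfies (7) and is not exact. We may assume that bad samples exist. Choose one such minimizer $L$ for each bad sample. Among the finitely many resulting matrices $\widetilde L$, let $X$ have the least value of $F$. Let $U$ be its column space and $E=\operatorname{sgn}X$.

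For each chosen minimizer, $\widehat LP_J=L_0$, so (7) gives
$$\widehat L\widehat L^*\preceq\tfrac43L_0L_0^*\preceq\tfrac43XX^*. \tag{8}$$
Likewise, each unit vector of $V_0$ equals $P_Jv$ for some $v\in\widehat V$ with $\|v\|^2\le\frac43$. Hence $\|P_{V_0}e_j\|^2\le\frac43\varepsilon$, and Lemma 3 applies to the nonrandom pair $(U,V_0)$. It remains to show that no bad sample satisfies (2) for this pair.

Suppose one does, with chosen minimizer $L$. Put
$$H=L-\widetilde L,\qquad D=\widetilde L-\widehat L,\qquad\eta=\tau\|H\|_1,\qquad b(A,W)=\|A\|_*-\langle W,A\rangle.$$

*Bounding $D$.* Since $D=DP_I$, (F1) and (7) give
$$F(\widetilde L)-F(\widehat L)\ge\|DP_{\widehat V^\perp}\|_*-\lambda\langle B,D\rangle\ge\tfrac14\|D\|_*.$$
Pairing $L$ with $\operatorname{sgn}\widetilde L$ gives $F(\widetilde L)\le F(L)+\eta$. Since $F(L)\le F(\widehat L)$ and $F(X)\le F(\widetilde L)$, it follows that
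$$\|D\|_*\le4\eta,\qquad F(\widehat L)\le F(L)+\eta,\qquad F(X)\le F(L)+\eta. \tag{9}$$

*Bounding $b(\widehat L,E)$.* Let $Z=\operatorname{sgn}(\widehat L+X)$. By convexity of the penalty term, minimality of $L$, and (9),
$$b(\widehat L,Z)+b(X,Z)\le F(\widehat L)+F(X)-2F\bigl(\tfrac12(\widehat L+X)\bigr)\le2\eta.$$
Define the nonnegative quadratic form $q_A(W)=\operatorname{tr}(W^*(AA^*)^{1/2}W)$. Expanding the square shows that
$$q_A(\operatorname{sgn}A-W)\le2b(A,W)\qquad\text{when }\|W\|\le1.$$
Equality holds if $WW^*$ is the identity on the column space of $A$, as it is for $A=\widehat L$ and $W=E$. By (8) and operator monotonicity of the square root, $q_{\widehat L}\le2q_X$. Hence
$$2b(\widehat L,E)=q_{\widehat L}(\operatorname{sgn}\widehat L-E)\le2q_{\widehat L}(\operatorname{sgn}\widehat L-Z)+4q_X(E-Z)\le16\eta. \tag{10}$$

*Conclusion.* Apply (F1) with $P=P_{U^\perp}$ and $P'=P_J-P_{V_0}$. Since $XP'=\widetilde LP'=0$ and $\|E\|_\infty\le\tau$, it gives
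$$\|L\|_*\ge\langle E,\widetilde L\rangle-\eta+\|H^\perp\|_*.$$
Minimality of $L$ gives $\|L\|_*+\lambda\|\mathcal RH\|_{2,1}\le\|\widetilde L\|_*$. Combining these with (2), (9) and (10),
$$25\eta\le\eta+b(\widetilde L,E)\le\eta+2\|D\|_*+b(\widehat L,E)\le17\eta.$$
So $\eta=0$. Then $H=D=0$ and $L$ is exact, a contradiction. ∎

**Proof of Theorem 1 under (C2).** Reduce to admissible minimizers as in Section 4, taking $n$ large enough that $a\le\frac18$. Condition on $\widehat V$. We may assume $\|P_{\widehat V}e_j\|^2\le\varepsilon$ for all $j$, since otherwise $L$ is not admissible.

By (C2), we can apply (F3) to the clean set with $q=1-a$. Except with probability $N^{-11}$, it gives $\|P_Jv\|^2\ge\frac34\|v\|^2$ on $\widehat V$, which is (7). A union bound with the exceptional event of Theorem 6 finishes the proof. ∎

**Remark 7.** Condition (7) excludes no admissible minimizer for which the conclusion of [1] holds. Indeed, suppose $L$ is exact and $S$ has column support $I$. The subgradient $Y$ of Section 4 then satisfies $YP_I=\lambda B$, so $\|P_IP_{\widehat V}\|\le\lambda\mu'$. Also, (7) follows from admissibility whenever $\varepsilon|I|\le\frac14$. In that range no convention or extra condition is needed.

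## References

1. H. Zhang, Z. Lin, C. Zhang. Completing low-rank matrices with corrupted samples from few coefficients in general basis. arXiv:1506.07615.
2. H. Xu, C. Caramanis, S. Sanghavi. Robust PCA via outlier pursuit. arXiv:1010.4237.
3. Y. Chen, H. Xu, C. Caramanis, S. Sanghavi. Matrix completion with column manipulation: near-optimal sample-robustness-rank tradeoffs. arXiv:1102.2254.
4. H. Zhang, Z. Lin, C. Zhang, E. Chang. Exact recoverability of robust PCA via outlier pursuit with tight recovery bounds. AAAI, 2015.
5. D. Gross. Recovering low-rank matrices from few coefficients in any basis. *IEEE Trans. Inform. Theory* 57 (2011).
6. B. Recht. A simpler approach to matrix completion. *J. Mach. Learn. Res.* 12 (2011).
7. E. Hariri. Optimal matrix completion. arXiv:2611.40571.
8. H. Yan, Y. Cao, Y. Tong, Q. Zhang, C. Lu, X. Hu, B. Zhou. Achieving order-optimal matrix completion via nuclear norm minimization. arXiv:2612.05894.
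9. J. Elton. Sign-embeddings of $\ell_1^n$. *Trans. Amer. Math. Soc.* 279 (1983).
10. A. Pajor. *Sous-espaces $\ell_1^n$ des espaces de Banach*. Hermann, 1985.
11. M. Talagrand. Embedding subspaces of $L_1$ into $\ell_1^N$. *Proc. Amer. Math. Soc.* 108 (1990).
12. M. B. Cohen, R. Peng. $\ell_p$ row sampling by Lewis weights. arXiv:1412.0588.
13. J. A. Tropp. User-friendly tail bounds for sums of random matrices. *Found. Comput. Math.* 12 (2012).
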